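# A Gapped Dimer Phase at All Couplings in the Hubbard Model on the Anisotropic Honeycomb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the half-filled repulsive Hubbard model on a honeycomb lattice with one hopping amplitude $t'$ larger than the other two, $t$. For $t'\ge12t$ we prove that the ground state is unique, with a volume-independent gap, for every $U\ge0$. The band insulator and the dimerized Mott insulator are then a single phase, and both the first-order transition and the antiferromagnet of mean-field theory are absent. We also prove a gap whenever $t'(t'-2t)>3.6\,Ut$. This region reaches the point where the Dirac cones merge, and the bound equals the band gap at $U=0$.

---

The Dirac fermions of graphene [1] survive only a limited distortion of the honeycomb lattice. When one hopping amplitude $t'$ reaches twice the value $t$ of the other two, the Dirac points merge and a band insulator (BI) appears [2]. Cold fermions in optical lattices give access to this regime [3], and their on-site repulsion $U$ is tunable. One may thus ask what becomes of the BI at strong coupling.

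Wang, Goerbig, Miniatura and Grémaud [4] addressed this question with mean-field and slave-rotor approximations. At large $t'/t$ they found a first-order transition from the BI to a gapped liquid of dimers, followed by an antiferromagnetic (AF) phase above $U\simeq2t'$. They also noted that an isolated dimer shows neither transition, and argued that weak inter-dimer hopping should leave its ground state intact. Later quantum Monte Carlo (QMC) work found no intermediate spin liquid at $t'=t$ [5]. In the Heisenberg limit, QMC places the AF boundary at $(t'/t)^2\simeq1.735$ [6].

Rigorous results cover much less. Gapped free fermions are stable for sufficiently small $U$ [7]. Perturbation theory about product states [8,9], applied directly, requires $t$ to be small compared with the dimer gap, which vanishes as $4t'^2/U$. Grover [10] obtained an explicit charge gap at large $U$, which leaves the spin sector open. Rayudu, Misawa, Zhao and Takahashi [11] proved a Lee–Yang theorem for fermions, which yields a gap in a nonzero staggered field. We know of no earlier proof of a zero-field gap for all $U$ at fixed $t'/t$ in this model.

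Here we give such a proof, with explicit constants. At small and intermediate $U$ we close the equations of motion with a correlation inequality. At large $U$ we construct the ground state from dimers, in a norm that separates the spin and charge energy scales. The two regions overlap.

The lattice is a torus of $N=L^2$ unit cells, $L\ge3$. Each cell is a dimer, formed by the two sites of a $t'$ bond. The Hamiltonian is

$$H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\,(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.})+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\tag{1}$$

with $t,t'>0$ and $U\ge0$. Let $\Gamma$ be the difference between its two lowest eigenvalues on the full Fock space, counted with multiplicity. If $\Gamma>0$, symmetry makes the ground state a half-filled singlet.

An isolated dimer has ground-state energy $-E_d$, where $E_d=\sqrt{U^2/4+4t'^2}$. Its lowest excitations of even and odd fermion parity cost, respectively,

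$$\Delta_s=E_d-U/2,\qquad \Delta_f=E_d-t'.\tag{2}$$

The following statements hold for every $L$.

**(A)** If $\kappa=t'(t'-2t)-\frac{18}{5}Ut>0$, then
$$\Gamma\ge\frac{\kappa}{t'+5U/4}.$$

**(B)** If $\lambda=\max(12t/t',\,17t/\Delta_f)\le1$, then
$$\Gamma\ge\left(1-\tfrac78\lambda\right)\min(\Delta_s,\Delta_f).$$
Adding or removing one fermion costs at least $(1-\frac78\lambda)\Delta_f$.

**(C)** If $t'\ge12t$, then $\Gamma\ge\min(\Delta_s,\Delta_f)/400$ for all $U\ge0$.

At $U=0$, (A) gives the band gap $t'-2t$. The bound (B) tends to the gap of the isolated dimer as $t/t'\to0$, uniformly in $U$.

Statement (C) follows from the other two. If $\Delta_f\ge17t$, then (B) applies. Otherwise $t'\le\Delta_f<17t$, and
$$U^2<4(17t-t')(17t+3t')\le1060\,t^2 .$$
Hence $U<32.6t$ and $\kappa>2.6t^2$, and (A) gives $\Gamma>t/23>\Delta_f/400$.

We turn to (A). We take $U>0$, since $U=0$ follows by continuity. Let $\epsilon_i=\pm1$ on the two sublattices. After the transformation $c_{i\downarrow}\to\epsilon_ic^\dagger_{i\downarrow}$, a state is a matrix $W$ on the Fock space of spinless fermions $c_i$. The scalar product is $\langle V,W\rangle=\operatorname{Tr}V^\dagger W$, and $H$ acts as

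$$\mathcal HW=KW+WK-U\sum_i\nu_iW\nu_i .\tag{3}$$

Here $K$ is the spinless hopping operator and $\nu_i=c_i^\dagger c_i-\frac12$. A matrix from the $m$-particle to the $n$-particle space describes $2N+n-m$ fermions with $S^z=(n+m)/2-N$. Let $E(n,m)$ be the lowest energy in this sector.

By Lieb's theorem [12], the half-filled ground state is a unique singlet, and its normalized matrix $W_0$ in the sector $(N,N)$ is real and positive definite. With $E_0=E(N,N)$, the spin gap
$$\delta=E(N-1,N-1)-E_0$$
is therefore positive. Spin rotation invariance gives $E(n,n)\ge E_0+\delta$ for all $n\ne N$.

By the Trotter formula, $e^{-\tau\mathcal H}$ is a limit of sums of maps $W\mapsto GWG^\dagger$, so it preserves positivity. The trace of such a map in the sector $(n,m)$ is $\operatorname{Tr}_nG\,\overline{\operatorname{Tr}_mG}$. The Cauchy–Schwarz inequality then gives (compare [13])

$$2E(n,m)\ge E(n,n)+E(m,m).\tag{4}$$

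Thus $W_0$ is the unique ground state on the full Fock space. Every other sector lies at least $\delta/2$ above it, and at least $\delta$ above it if both $n$ and $m$ differ from $N$.

We next need a *Lee–Yang property*. It is a version of the theorem of Ref. [11], and we prove it in the form required. For a linear combination $u$ of the $c_i$ and $c_i^\dagger$, put $m_uW=uWu^\dagger$. For any $u_j$ and any $\tau_j\ge0$, the polynomial

$$P(y)=\Big\langle W_0,\ \prod_j\big[(1+y_jm_{u_j})\,e^{-\tau_j(\mathcal H-E_0)}\big]\,W_0\Big\rangle\tag{5}$$

is even and has nonnegative coefficients. We claim that it is stable, meaning that it has no zero when all $\operatorname{Re}y_j>0$.

First replace the expectation by the trace over all matrices, and set $U=0$. Let $M$ be the antisymmetric matrix of free contractions of the $u_j$, and let $Y=\operatorname{diag}(y_j)$. Up to a positive factor, Wick's theorem gives

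$$\sum_S|\operatorname{Pf}M_S|^2\prod_{j\in S}y_j=\pm\det Y\ \operatorname{Pf}\begin{pmatrix}M&Y^{-1}\\-Y^{-1}&-\overline M\end{pmatrix}.$$

A null vector $(\alpha,\beta)$ of the block matrix satisfies
$$\beta^\dagger M\alpha=-\beta^\dagger Y^{-1}\beta,\qquad \alpha^\dagger\overline M\beta=-\alpha^\dagger Y^{-1}\alpha .$$
The left-hand sides have opposite real parts, because $M^T=-M$. Since all $\operatorname{Re}y_j^{-1}>0$, this forces $\alpha=\beta=0$, and the polynomial is stable.

To restore $U$, write $\nu_i=\frac i2\gamma\gamma'$ with $\gamma=c_i+c_i^\dagger$ and $\gamma'=i(c_i^\dagger-c_i)$. Each Trotter factor of the interaction has the form $1+g\,m_\gamma m_{\gamma'}$ with $g>0$. It is obtained from $(1+ym_\gamma)(1+y'm_{\gamma'})$ by the contraction
$$A+By+Cy'+Dyy'\ \longmapsto\ A+gD,$$
which preserves stability [14]. Indeed, shift $y$ and $y'$ by $\eta>0$ and set them equal. The resulting polynomial in one variable has its roots in the open left half-plane. Its constant term $A_\eta$ is therefore nonzero and is not a negative multiple of $D$, so $A_\eta+gD\neq0$.

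Now take $\eta\to0$ and then the Trotter limit. Finally send the last time to infinity, which turns the trace into the expectation (5). The constant term stays positive at each step, so Hurwitz's theorem preserves stability.

For a stable even polynomial with real coefficients, $f(v)=P(iv)$ is real and obeys the Rayleigh inequality [15]

$$f\,\partial_j\partial_kf\le\partial_jf\,\partial_kf\qquad(v\text{ real},\ j\ne k).\tag{6}$$

To see this, note that $f$ has no zero when all $\operatorname{Im}v_l>0$, so that $\operatorname{Im}(\partial_jf/f)\le0$ there. Let all variables except $v_k$ become real, and then let $\operatorname{Im}v_k\downarrow0$.

A first consequence of (6) is that *no singlet excitation lies below the spin gap*. Choose an orthonormal basis of Hermitian eigenvectors $W^{(n)}$ among the parity-preserving matrices, with excitation energies $\varepsilon_n$ and $W^{(0)}=W_0$. For a sequence $u_1,\dots,u_k$, define the real polynomials
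$$b_n(s)=\Big\langle W^{(n)},\prod_j(1+s\,m_{u_j})\,W_0\Big\rangle .$$
The polynomial $\sum_ne^{-\tau\varepsilon_n}b_n(s)b_n(s')$ is a specialization of (5), and hence is stable.

Odd powers of $s$ only reach sectors in which both particle numbers differ from $N$. Therefore $b_n$ is even whenever $\varepsilon_n<\delta$. Let $\varepsilon$ be the lowest positive excitation energy with some $b_n\not\equiv0$, and suppose that $\varepsilon<\delta$. The functions $g_n(v)=b_n(iv)/b_0(iv)$ with $\varepsilon_n=\varepsilon$ are then real near $v=0$, and they vanish at $v=0$. Applying (6) at $s=s'=iv$ and letting $\tau\to\infty$ gives
$$\sum_{\varepsilon_n=\varepsilon}g_n'(v)^2\le0 .$$
All these $g_n$ thus vanish identically, which is a contradiction.

An eigenvector with $0<\varepsilon_n<\delta$ would consequently have $b_n\equiv0$ for every sequence. Polarizing the coefficient of $s^k$ in each $u_j$ shows that it is orthogonal to $AW_0B^\dagger$ for all monomials $A,B$ of equal length. Since $\gamma^2=1$, equal parity is enough. These matrices span all parity-preserving ones, so no such eigenvector exists. Together with (4), this proves

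$$\Gamma\ge\delta/2.\tag{7}$$

A second consequence of (6) is a *Wick inequality*. Put
$$W_1=\lim_{\tau\to\infty}e^{-\tau(\mathcal H-E_0-\delta)}\,c_lW_0c_l^\dagger ,$$
for a site $l$ at which the limit is nonzero. Such a site exists. The matrix $\sum_lc_lW_0c_l^\dagger$ is positive definite on the $(N-1)$-particle space, so a multiple of it dominates any Hermitian matrix there. The limiting projection preserves order, and so cannot annihilate it.

The matrix $W_1$ is real and positive semidefinite, and has energy $E_0+\delta$. Define

$$(A,B)=\operatorname{Tr}(W_1AW_0B^\dagger),\qquad |A|_1^2=(A,A),\qquad |A|_0^2=\operatorname{Tr}(W_0AW_0A^\dagger).$$

The form $(\cdot,\cdot)$ is positive semidefinite, and it is symmetric on real operators. For any three linear fields we claim that

$$|u_1u_2u_3|_1\le|u_1|_1|u_2u_3|_0+|u_2|_1|u_1u_3|_0+|u_3|_1|u_1u_2|_0 .\tag{8}$$

This is a relative of Newman's Gaussian inequalities for Lee–Yang ferromagnets [16].

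To prove it, take (5) with the four fields $u_0=c_l^\dagger,u_1,u_2,u_3$. Let $\tau_0=\tau$ be the only nonzero time, and call the coefficients $p_S$. Inequality (6) for $(j,k)=(0,1)$, at $v_0=v_1=0$, reads
$$(1-p_{23}z)(p_{0123}z-p_{01})\le(p_{02}v_2+p_{03}v_3)(p_{12}v_2+p_{13}v_3),\qquad z=v_2v_3 .$$
Minimize the right-hand side at fixed $z>0$, divide by $z$, and maximize the left-hand side over $z$. The result is
$$\big|\sqrt{p_{0123}}-\sqrt{p_{01}p_{23}}\big|\le\sqrt{p_{02}p_{13}}+\sqrt{p_{03}p_{12}} .$$
Multiplying by $e^{\delta\tau/2}$ and letting $\tau\to\infty$ gives (8).

Particle-number conservation implies $|u^\dagger|_1=0$ and $|uu'|_0=0$ for annihilation operators $u,u'$. Also $|\nu_i|_0\le\frac12$. Applying (8) to $\gamma\gamma'u$ therefore yields

$$|\nu_iu|_1\le\tfrac12|u|_1+|c_i^\dagger u|_0\,|c_i|_1 .\tag{9}$$

We now bound $\delta$ through the *equations of motion*. The eigenvalue equations for $W_0$ and $W_1$ give

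$$\delta\,(A,B)=([K,A],B)+(A,[K,B])-U\sum_i\big[(\nu_iA,\nu_iB)-(A\nu_i,B\nu_i)\big].\tag{10}$$

Let $a,b$ be the two sites of a dimer. Write $f_i=t(c_j+c_k)$, where $j,k$ are the neighbours of $i$ across the $t$ bonds, and put $J_i=c_i^\dagger f_i-f_i^\dagger c_i$. Then
$$[K,c_a]=t'c_b+f_a,\qquad [K,\nu_bc_a]=t'\nu_ac_b+\nu_bf_a+J_bc_a ,$$
and $\nu_ac_a=-c_a\nu_a=-c_a/2$. With $G=(\nu_ac_b,c_a)+(\nu_bc_a,c_b)$, Eq. (10) becomes

$$\delta\,(c_a,c_b)=t'\big(|c_a|_1^2+|c_b|_1^2\big)+(f_a,c_b)+(f_b,c_a)+UG,\tag{11}$$

$$\delta\,(\nu_bc_a,c_a)=t'G+R_a,\tag{12}$$

where
$$R_a=(\nu_bf_a,c_a)+(\nu_bc_a,f_a)+(J_bc_a,c_a).$$
The interaction drops out of (12). We add to (12) its counterpart with $a\leftrightarrow b$, eliminate $G$ from (11), and sum over dimers. Let $\bar\imath$ be the dimer partner of $i$, and let $\Phi=\sum_i|c_i|_1^2$, which is positive. We obtain the exact relation

$$\frac\delta2\sum_i\Big[(c_i,c_{\bar\imath})-\frac U{t'}(\nu_{\bar\imath}c_i,c_i)\Big]=t'\Phi+\sum_i(f_i,c_{\bar\imath})-\frac U{2t'}\sum_iR_i .\tag{13}$$

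Every term containing $U$ on the right now carries a factor $t$.

To estimate (13), we need a few ground-state correlations. Let $g,h$ be orthonormal real orbitals, each supported on one sublattice. Up to a sign that is fixed within each sector, $m_{c_g}$ is $\epsilon_gS_g^-$. Since the ground state is a singlet,
$$|c_g^\dagger c_h|_0^2=\epsilon_g\epsilon_h\langle S_g^+S_h^-\rangle=\tfrac23\,\epsilon_g\epsilon_h\langle\mathbf S_g\cdot\mathbf S_h\rangle .$$
The operators $f_i/(\sqrt2\,t)$ are such orbitals. Define
$$\chi_1=|c_b^\dagger c_a|_0,\qquad \chi_2=\frac{|c_b^\dagger f_b|_0}{\sqrt2\,t},\qquad \chi_3=\frac{|c_b^\dagger f_a|_0}{\sqrt2\,t}.$$
By translation and inversion symmetry, these numbers are the same for every dimer and for $a\leftrightarrow b$. For spins of size $0$ or $\frac12$ one has $-\frac34\le\mathbf S_1\cdot\mathbf S_2\le\frac14$ and $\mathbf S_1\cdot(\mathbf S_2+\mathbf S_3)\ge-1$. Therefore

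$$\chi_1^2\le\tfrac12,\qquad\chi_1^2+\chi_2^2\le\tfrac23,\qquad\chi_3^2\le\tfrac16 .\tag{14}$$

Inequalities (8) and (9) give
$$\begin{aligned}|\nu_bc_a|_1&\le\tfrac12|c_a|_1+\chi_1|c_b|_1,\\ |\nu_bf_a|_1&\le\tfrac12|f_a|_1+\sqrt2\,t\chi_3|c_b|_1,\\ |J_bc_a|_1&\le\chi_1|f_b|_1+2\sqrt2\,t\chi_2|c_a|_1+\sqrt2\,t\chi_3|c_b|_1 .\end{aligned}$$
Moreover $\sum_i|f_i|_1^2\le4t^2\Phi$. The Cauchy–Schwarz inequality and (14) then yield
$$\sum_i|R_i|\le\big(2+4\chi_1+2\sqrt2\chi_2+2\sqrt2\chi_3\big)\,t\Phi\le\Big(6+\frac2{\sqrt3}\Big)t\Phi<\frac{36}5\,t\Phi .$$

Since $|\sum_i(f_i,c_{\bar\imath})|\le2t\Phi$, the right-hand side of (13) is at least $\kappa\Phi/t'$. Since $\frac12+\chi_1<\frac54$, the left-hand side is at most $\frac\delta2(1+5U/4t')\Phi$. Hence $\delta\ge2\kappa/(t'+5U/4)$, and (7) completes the proof of (A).

For (B) we return to the original fermions and start from the *decoupled dimers*. We follow the coupled-cluster form of the Kirkwood–Thomas method [8]. The additional ingredient is a weight on the odd dimers, which makes the estimates uniform in $U$.

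Choose units in which $t=\lambda$, so that $t'\ge12$ and $\Delta_f\ge17$. The Cauchy–Schwarz inequality gives $5E_d\ge8t'+3U/2$, whence
$$\Delta_s\Delta_f=4t'^2\,\frac{E_d-t'}{E_d+U/2}\ge\frac32\,t'^2\ge216 .$$
We set
$$D=\frac{216}{\Delta_f}\le\Delta_s,\qquad \theta=\frac D{\Delta_f}\le\frac34,\qquad w=\frac{20}{\Delta_f}.$$

Write $H=H_0+\sum V$, up to a constant. Here $H_0$ describes the dimers, with product ground state $\Omega$ of energy zero, and the sum runs over the $2N$ weak bonds. Each dimer is of type $0$ (ground state), $e$ (excited and even) or $o$ (odd). A configuration $\sigma$ of types, with $n_e$ and $n_o$ excited dimers, defines an invariant subspace of $H_0$, on which
$$H_0\ge\varepsilon_\sigma=n_e\Delta_s+n_o\Delta_f .$$
With $\psi_\sigma$ the component of $\psi$ in that subspace, we use the norm

$$|\psi|=\sum_\sigma w^{n_o(\sigma)/2}\,\|\psi_\sigma\| .\tag{15}$$

Consider the operators $|\alpha\rangle\langle\Omega_X|$ with $\alpha\perp\Omega_X$, regarded as elements of the fermion algebra of the dimer $X$. They generate an algebra of creation operators, in which even elements are central and products with overlapping supports vanish. Each vector $c$ equals $\hat c\,\Omega$ for a unique creation operator $\hat c$. One has $[H_0,\hat c]=\widehat{H_0c}$ and $|\hat c\,\psi|\le|c|\,|\psi|$.

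Let $c\perp\Omega$ be even and translation invariant. Put $C=\hat c$ and $\bar V=e^{-C}Ve^C$, and let $Q$ project off $\Omega$. Then $e^C\Omega$ is an eigenvector of $H$ if

$$c=-H_0^{-1}Q\sum\bar V\Omega .\tag{16}$$

Let $\rho_r$, for $r=e,o$, be the norm of the part of $c$ in which a given dimer has type $r$. We seek a solution in the compact convex set

$$u+v\le\tfrac25,\qquad u=\rho_e,\quad v=\rho_o/\theta .\tag{17}$$

On this set $\rho=\rho_e+\rho_o\le u+\frac34v\le\frac25$.

Fix a weak bond between the dimers $X$ and $Y$. Only the parts $C_X$, $C_Y$ and $C_{XY}$ of $C$ that excite $X$ but not $Y$, $Y$ but not $X$, or both, contribute to $\bar V$. We may therefore use
$$e^{\pm C}=1\pm(C_X+C_Y+C_{XY})+C_XC_Y .$$

Let $P_X$ project on type $0$ at $X$. For a site $i$ of a dimer, the four vectors $c_{i\sigma}\Omega_X$ and $c^\dagger_{i\sigma}\Omega_X$ are orthogonal, with squared norm $\frac12$. It follows that

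$$\|V\|=2\lambda,\qquad\|VP_X\|=\|VP_Y\|=\lambda,\qquad\|P_XVP_Y\|\le\lambda/2 .\tag{18}$$

The operator $V$ reverses the parity of both dimers. After it, $e^{-C}$ multiplies the norm by at most $1+\rho\le\frac75$ for each of $X,Y$ that is left in type $0$. Introduce
$$\omega_e=w=\frac{5D}{54},\qquad \omega_o=\frac5{2w}=\frac{\Delta_f}8\ge\frac{17}8 .$$
For $\psi$ of types $(r,s)$ on $(X,Y)$, we claim that $|e^{-C}V\psi|\le\lambda k_{rs}|\psi|$, where $k_{rs}=k_{sr}$ and

$$k_{00}=k_{e0}=\omega_e,\qquad k_{o0}=\tfrac34\omega_o,\qquad k_{rs}=\omega_r+\omega_s\quad(r,s\ne0).\tag{19}$$

If both dimers are even, the output has type $(o,o)$, and (19) follows directly from (18). In the other cases, take $\psi$ in a single configuration. Let $z_{r's'}$ be the Hilbert norms of the outputs of $V$, in units of $\lambda\|\psi\|$.

- For $(o,0)$, we have $z_{0o}\le\frac12$ and $z_{0o}^2+z_{eo}^2\le1$. The factor is $\frac75z_{0o}+z_{eo}\le\frac12(\frac75+\sqrt3)<\frac34\omega_o$.
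- For $(o,e)$, we have $z_{0o}\le1$ and $z_{0o}^2+z_{eo}^2\le4$. The factor is at most $\frac75+\sqrt3<\sqrt{10}\le\omega_e+\omega_o$.
- For $(o,o)$, the squares of the four outputs sum to at most $4$. Both $z_{00}^2+z_{e0}^2$ and $z_{00}^2+z_{0e}^2$ are at most $1$. Thus $5z_{00}^2+3z_{e0}^2+3z_{0e}^2+z_{ee}^2\le8$, and Cauchy–Schwarz gives $\frac{49}{25}z_{00}+\frac75(z_{e0}+z_{0e})+z_{ee}<5$. The factor is at most $5/w=2\omega_o$.

We apply (19) to each term of $e^C\Omega$, and assign $\omega_r$ and $\omega_s$ to the respective ends of the bond. At $X$, a component of type $r$ costs $\omega_r$ if it belongs to $C_{XY}$. If it belongs to $C_X$, it costs at most $k_{r0}+\rho\,\omega_r$, including its share of $C_XC_Y$. Hence
$$|\bar V\Omega|\le w+2(1+\rho)\,\omega_e\rho_e+2\max\big(1,\tfrac34+\rho\big)\,\omega_o\rho_o .$$

Let $u',v'$ be the parameters of the right-hand side of (16). Translation invariance and $H_0\ge n_eD+n_o\Delta_f$ give $ND(u'+v')\le\sum|\bar V\Omega|$. Therefore
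$$u'+v'\le\frac5{27}+\frac{10}{27}(1+\rho)\,u+\frac12\max\big(1,\tfrac34+\rho\big)\,v .$$
This bound increases with $u$ and $\rho$. We may thus insert $u=\frac25-v$ and $\rho=\frac25-\frac v4$, which gives
$$u'+v'\le\frac{53}{135}+\frac{7v}{360}-\frac{7v^2}{216}<\frac25 .$$
By Brouwer's theorem, (16) has a solution in (17). Call its energy $E_*$.

It remains to locate the rest of the spectrum. For $\bar H=e^{-C}He^C$ and any vector $b$,

$$(\bar H-E_*)\,b=H_0b+\sum[\bar V,\hat b]\,\Omega .\tag{20}$$

Take $b$ in a single configuration. Only bonds that touch its excited dimers contribute, and for each of them
$$[\bar V,\hat b]\,\Omega=e^{-C}V\,\hat b\,e^C\Omega-\hat b\,e^{-C}Ve^C\Omega .$$
We estimate the two terms in units of $\lambda|b|$.

Suppose first that $b$ has types $(r,0)$ with $r\neq0$. Then $\hat b\,e^C\Omega=b+C_Yb$, so the first term is at most
$$k_{r0}+\rho\,\omega_r+\omega_e\rho_e+\omega_o\rho_o .$$
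In the second term, $V$ must leave $X$ in type $0$, so $X$ is odd before it acts. By (18), inputs of types $(o,0)$, $(o,e)$ and $(o,o)$ contribute factors of at most $\frac12$, $1$ and $\sqrt{(7/5)^2+1}/w$. The last two are below $0.7\,\omega_o$, and the first is below $0.6\times0.7\,\omega_o$. A component of $C_X$ therefore costs at most $(0.6+\rho)\,0.7\,\omega_o$, and one of $C_{XY}$ at most $0.7\,\omega_o$. The second term is thus at most $0.7\,\omega_o\rho_o$.

Suppose next that $b$ excites both dimers, with types $(r,s)$. The first term is at most $\omega_r+\omega_s$. The second requires an $(o,o)$ input, whose total norm is at most $\rho_o$. It is therefore at most $\rho_o/w=0.4\,\omega_o\rho_o$.

In both cases, an excited end of type $e$ costs at most $1.4\,\omega_e+I$, and one of type $o$ at most $1.15\,\omega_o+I$, where
$$I=\omega_e\rho_e+1.7\,\omega_o\rho_o=D\Big(\frac{5u}{54}+\frac{1.7\,v}8\Big)\le0.085\,D .$$
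Each dimer has four weak bonds, and
$$4(1.4\,\omega_e+I)<0.86\,D\le0.86\,\Delta_s,\qquad 4(1.15\,\omega_o+I)\le0.83\,\Delta_f .$$
For arbitrary $b$ we conclude that

$$\Big|\sum[\bar V,\hat b]\,\Omega\Big|\le\frac78\lambda\sum_\sigma\varepsilon_\sigma|b_\sigma| .\tag{21}$$

The operator $\bar H$ is diagonalizable, with the same spectrum as $H$. Take an eigenvector that is not proportional to $\Omega$, with eigenvalue $E_*+z$, and let $b\ne0$ be its projection by $Q$. Equations (20) and (21) give
$$\sum_\sigma(\varepsilon_\sigma-z)\,|b_\sigma|\le\frac78\lambda\sum_\sigma\varepsilon_\sigma|b_\sigma| .$$
Hence $z\ge(1-\frac78\lambda)\min(\Delta_s,\Delta_f)$, and $E_*$ is the nondegenerate ground-state energy. If the eigenvector has odd parity, every configuration in $b$ contains an odd dimer, so that $z\ge(1-\frac78\lambda)\Delta_f$. This proves (B).

These gaps directly constrain the phase diagram. Let $O$ be either the staggered magnetization $\sum_i\epsilon_iS^z_i$ or the interaction operator $\partial H/\partial U$. A hop changes $O$ by at most one unit, and the hopping on a bond has norm $2t_{ij}$. Therefore

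$$\langle O^2\rangle-\langle O\rangle^2\le\frac{\langle[O,[H,O]]\rangle}{2\Gamma}\le\frac{N(t'+2t)}{\Gamma}.\tag{22}$$

The first choice shows that the AF structure factor stays bounded, so there is no Néel order. With the second choice, second-order perturbation theory gives
$$\frac1N\left|\frac{\partial^2E_0}{\partial U^2}\right|\le\frac{2(t'+2t)}{\Gamma^2}.$$
The double occupancy is thus locally Lipschitz in $U$ in the thermodynamic limit, and there is no first-order transition. Finally, the conditions in (A) and (B) persist when $t$ is lowered to zero. Every ground state that they cover is joined by a gapped path to a product of dimers, and from there to the non-interacting BI.

In conclusion, for $t'\ge12t$ the half-filled anisotropic honeycomb Hubbard model has a single gapped phase for all $U\ge0$. In this range the first-order line and the AF region of Ref. [4] are artefacts of the approximations, while the picture of weakly coupled dimers proposed there is correct. The gapped region extends down to $t'=2t$ at weak coupling, where the threshold is exact. The constants $18/5$ and $12$ are not optimal, and our results say nothing about $t'\le2t$. The QMC value in the Heisenberg limit [6] suggests that the gap may persist for all $U$ whenever $t'>2t$. We have not proved this.
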